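\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Apl}{A_{PL}}
\newcommand{\Oc}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sectional category of retractive maps]{Sectional category of retractive maps: least dimensions, Diophantine equations and elliptic spaces}
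\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A retractive map of rational spaces with $\msecat(p)=n<\secat(p)$ and $(r-1)$-connected target of dimension at most $N$ exists if and only if $n\ge2$ and $N\ge2r(n+1)-2$. The bound is attained by formal closed manifolds. For every $n\ge2$, the solvability of an arbitrary Diophantine system is encoded by the equality $\secat(p)=\msecat(p)=n$ for a retractive map of finite complexes. In contrast, the two rational invariants agree for every retractive map with elliptic target.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
A map $p:X\to Y$ has $\secat(p)\le n$ if it has homotopy sections over each of $n+1$ open sets covering $Y$. Equivalently, the fibrewise join of $n+1$ copies of $p$ has a homotopy section \cite{Schwarz}. If one asks only that this join split on rational cochains, as a map of differential modules, one obtains the invariant $\msecat(p)$ of Fernández Suárez, Ghienne, Kahl and Vandembroucq \cite{FGKV}. For rational spaces the two invariants coincide when $X$ is a point, by Hess \cite{Hess}. They differ for a fibration of Stanley \cite{Stanley}; see \cite[Remark~5.8]{FGKV}.

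Call $p$ \emph{retractive} if it has a left homotopy inverse. Carrasquel--Vera conjectured that Hess's theorem extends to retractive maps \cite[Conjecture~3.4]{CV}. Parent \cite{Parent} disproved this by a map with $\msecat=2$ and $\secat=3$. Its target is a rationally hyperbolic complex of dimension twelve with eleven cells.

Our first theorem determines all levels, connectivities and dimensions in which the conjecture fails. Throughout, $X$ and $Y$ are simply connected and of finite rational type.

\begin{theorem}\label{thm:sharp}
Let $n,N\ge0$ and $r\ge2$. There is a retractive map $p:X\to Y$ of rational spaces with $Y$ $(r-1)$-connected, $H^{>N}(Y;\Q)=0$ and $\msecat(p)=n<\secat(p)$ if and only if
\[
 n\ge2\qquad\text{and}\qquad N\ge2r(n+1)-2 .
\]
In that case one can arrange that $\secat(p)=n+1$, that $X$ is a finite wedge of rational spheres, and that $Y$ is the rationalization of a formal closed manifold of dimension $2r(n+1)-2$.

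For $r=2$ one can instead take $X$ to be the rational sphere of dimension $2n+2$, and $Y$ the rationalization of a formal complex of dimension $4n+2$ with $4n+1$ cells.
\end{theorem}

Thus the least dimension of a counterexample is ten. It is attained by a map from $S^6$ to a formal complex with nine cells.

The second theorem shows that the multiplicative obstruction missed by the module invariant can be any Diophantine condition. For a subring $\kk\subset\Q$, write $p_\kk$ for the localization of $p$, so that $p_\Z=p$.

\begin{theorem}\label{thm:universal}
Fix $n\ge2$. From a finite system $\mathcal S$ of polynomial equations over $\Z$ one can effectively construct a retractive inclusion $p:X\to Y$ of simply connected finite complexes of dimension at most $4n+4$ such that $\msecat(p)=n$ and, for every subring $\kk\subset\Q$,
\[
 \secat(p_\kk)=\begin{cases}n&\text{if $\mathcal S$ has a solution in $\kk$},\\ n+1&\text{otherwise.}\end{cases}
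\]
\end{theorem}

\begin{corollary}\label{cor:undecidable}
Fix $n\ge2$, and consider retractive maps of simply connected finite complexes of dimension at most $4n+4$ with $\msecat(p)=n$. No algorithm decides whether $\secat(p)=n$. An algorithm deciding whether $\secat(p_\Q)=\msecat(p)$ would solve Hilbert's tenth problem over $\Q$.
\end{corollary}

The first assertion uses the unsolvability of Hilbert's tenth problem over $\Z$ \cite{Mat}. According to the recent preprints \cite{OpenAI,BB}, the problem over $\Q$ is also unsolvable. Granting that result, it is undecidable whether a twelve-dimensional retractive map satisfies Carrasquel--Vera's equality. We do not claim that the dimension $4n+4$ is optimal here.

Finally, the hyperbolicity in Parent's theorem cannot be avoided.

\begin{theorem}\label{thm:elliptic}
If $p:X\to Y$ is retractive and $\pi_*(Y,X)\otimes\Q$ is finite dimensional, then $\secat(p_\Q)=\msecat(p)$. In particular, Carrasquel--Vera's conjecture holds when $Y$ is rationally elliptic.
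\end{theorem}

For Theorem~\ref{thm:sharp}, the module retraction comes from Poincaré duality, as in \cite{FHL,CKV}. An algebra retraction would factor the fundamental class as a product of two classes of middle degree, and the middle cohomology is zero. The dimension bound is an application of Parent's degree argument \cite[Lemma~A.1]{Parent}.

Theorem~\ref{thm:universal} combines three earlier devices. A skeleton of $\CP^\infty\times\CP^\infty$, with a sphere commuting with its two-cells, comes from \cite[Appendix~B]{Parent}. One further cell is modelled on the example of Lemaire and Sigrist \cite{LS}. Quadratic forms are written as sums of Whitehead products, as in the work of Čadek, Krčál, Matoušek, Vokřínek and Wagner \cite{CKMVW} and of Manin \cite{Manin} on extension and lifting problems. Theorem~\ref{thm:elliptic} is proved by inverting the even generators of the model and using residues.

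Section~\ref{sec:models} gives the retraction criteria and the necessity part of Theorem~\ref{thm:sharp}. Section~\ref{sec:least} constructs the manifolds. Sections~\ref{sec:diophantine} and~\ref{sec:elliptic} prove Theorems~\ref{thm:universal} and~\ref{thm:elliptic}. Appendix~\ref{app:nine} contains the examples whose source is a sphere.

\section{Split models and retraction criteria}\label{sec:models}
We follow the conventions of \cite{FHT}. Algebras are commutative differential graded algebras over $\Q$, and $\mathcal D(A)$ is the derived category of $A$-modules. We use the standard bounds
\begin{equation}\label{eq:bounds}
 \operatorname{nil}\ker H^*(p;\Q)\le\msecat(p)\le\secat(p)\le\cat(Y),
\end{equation}
where $\operatorname{nil}$ is the greatest length of a nonzero product \cite{FGKV}. The category of a formal rational space is its cup length.

A retractive map $p$ has a \emph{split model}
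\[
 \varphi:A=(B\otimes\Lambda W,D)\longrightarrow B,\qquad \varphi|_B=\id,\quad\varphi(W)=0.
\]
Here $B$ and $A$ are minimal models of $X$ and $Y$, and $W$ is dual to $\pi_*(Y,X)\otimes\Q$. Put $K=\ker\varphi$, so that $K^j=B\otimes\Lambda^{\ge j}W$, and let $\rho_n:A\to A/K^{n+1}$ be the projection. Its source and target are semifree $B$-modules.

\begin{theorem}[{\cite[Theorem~3.3]{CV}}]\label{thm:CV}
One has $\secat(p_\Q)\le n$ if and only if $\rho_n$ has a homotopy retraction of algebras. One has $\msecat(p)\le n$ if and only if $\rho_n$ has a left inverse in $\mathcal D(A)$.
\end{theorem}

The next lemma allows us to work with smaller models.

\begin{lemma}\label{lem:criteria}
Let $C$ be an algebra of finite type with $C^0=\Q$ and $C^1=0$. Let $\psi:C\to B'$ be a retraction onto a subalgebra with zero differential. Put $I=\ker\psi$, and let $p$ be the retractive map of rational spaces realizing $\psi$.
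\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C\to C/I^{n+1}$ has a left inverse in $\mathcal D(C)$, then $\msecat(p)\le n$.
\item Let $L$ be a Sullivan algebra containing a cocycle $ts+\kappa$, where $t,s\in L^k$ and $dt,ds,\kappa\in(L^+)^{n+1}$. Suppose a morphism $j:L\to\Q\oplus I$ sends this cocycle to a nonzero class of $H(C)$. If $H^k(C)=0$, then $\secat(p)>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimal model $B\to B'$ is surjective. Extend it to a minimal relative model $q:A=B\otimes\Lambda W\to C$, and lift $\psi q$ to a retraction $\varphi:A\to B$. Replacing $w\in W$ by $w-\varphi(w)$ gives a split model. The map $q$ restricts to a quasi-isomorphism $K\to I$. Since $q(K^{n+1})\subset I^{n+1}$, part (i) follows from Theorem~\ref{thm:CV}.

For (ii), lift $j$ up to homotopy to $L\to\Q\oplus K$. The cocycle $ts+\kappa$ gives a nonzero class of $H(A)$ whose image in $H(A/K^{n+1})$ is a product of two classes of degree $k$. Since $H^k(A)=0$, the ring homomorphism $H(\rho_n)$ has no left inverse.
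\end{proof}

\begin{proposition}\label{prop:necessary}
Let $p:X\to Y$ be retractive with $\msecat(p)=n$. Then $\secat(p_\Q)=n$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\le1$;
\item $Y$ is $(r-1)$-connected and $H^{\ge2k}(Y;\Q)=0$, where $k=r(n+1)-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $n=0$, then $H(\varphi)$ is both injective and surjective, so $p_\Q$ is an equivalence.

Let $n=1$. As a map of $B$-modules, $\rho_1$ is the direct sum of $\id_B$ and $K\to K/K^2$. The second summand therefore has a left inverse in $\mathcal D(B)$. It is represented by a $B$-module map $g:K/K^2\to K$, because $K/K^2$ is semifree. Let $B\ltimes K$ be the algebra $B\oplus K$ in which products of two elements of $K$ are set to zero. Then $\id\oplus g:A/K^2\to B\ltimes K$ is a morphism of algebras, and its composite with $\rho_1$ is a quasi-isomorphism. This proves (i).

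In case (ii), $K^{n+1}$ begins in degree at least $k+1$. Hence $\rho_n$ has a relative Sullivan model $A\otimes\Lambda U$ with $U=U^{\ge k}$. We now argue as in \cite[Lemma~A.1]{Parent}. Choose an $A$-linear retraction $A\otimes\Lambda U\to A$. Let $J$ be the sum of $A^{\ge2k}$ and a complement of the cocycles in $A^{2k-1}$; it is an acyclic ideal. The composite $A\otimes\Lambda U\to A/J$ is multiplicative, since a product of two elements of $A\otimes\Lambda^+U$ has degree at least $2k$. Lifting it through $A\to A/J$ gives an algebra retraction.
\end{proof}

\section{Counterexamples of least dimension}\label{sec:least}
Fix $n\ge2$ and $r\ge2$, and put $k=r(n+1)-1$. Let $V$ be a vector space of dimension $n+2$ concentrated in degree $r$, and put $\overline R=\Lambda V/\Lambda^{>n}V$. The minimal model of $(\overline R,0)$ has the form
\[
 R=(\Lambda(V\oplus U),D),\qquad U=U^{\ge k},\qquad D:U^k\xrightarrow{\cong}\Lambda^{n+1}V.
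\]
Its cohomology vanishes above degree $nr$.

\begin{lemma}\label{lem:cocycle}
There are $t,s\in U^k$, $m_i\in\Lambda^nV$ and $u_i\in U^{k+r-1}$ such that $D(ts)\ne0$ and $ts+\sum m_iu_i$ is a cocycle.
\end{lemma}
\begin{proof}
A cocycle in $V\cdot U^k$ is exact. Since $R^{k+r-1}=U^{k+r-1}\oplus(\Lambda V)^{k+r-1}$, it has a primitive in $U^{k+r-1}$. It is therefore enough to make $D(ts)$ a nonzero combination of such cocycles with coefficients in $\Lambda^nV$.

Let $x,y$ be two elements of a basis of $V$. If $r$ is even, take $Dt=x^{n+1}$ and $Ds=x^ny$. Then $D(ts)=x^n(xs-yt)$, and $xs-yt$ is closed. If $r$ is odd, take $Dt=xa$ and $Ds=xa'$, where $a,a'$ are distinct basis monomials of length $n$ not involving $x$. Then $xt$ and $xs$ are closed, and $D(ts)=\pm a(xs)\pm a'(xt)$.
\end{proof}

Choose a linear form $\varepsilon:R^{2k}\to\Q$ which vanishes on all cocycles and has $\varepsilon(ts)=1$. Then
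\begin{equation}\label{eq:epsilon}
 \textstyle\varepsilon\bigl(\sum m_iu_i\bigr)=-1 .
\end{equation}

Let $M$ be the dual $\overline R$-module of $\overline R$, shifted so that the dual of $\overline R^j$ lies in degree $2k-j$. Let $\omega\in M^{2k}$ be dual to $1$. The lowest component $M_0=M^{k+r-1}$ pairs perfectly with $\Lambda^nV$ into $\Q\omega$. It generates $M$, because every nonzero homogeneous element of $\overline R$ has a nonzero multiple in $\Lambda^nV$. Form the square-zero extensions
\[
 C=R\oplus M\xrightarrow{\ \simeq\ }H=\overline R\oplus M,\qquad M\cdot M=0,\quad DM=0.
\]
Then $H$ is a Poincaré duality algebra of dimension $2k$. Moreover, $H^k=0$ because $nr<k<k+r-1$.

Put $B'=\Q\oplus M_0$. Define $\psi:C\to B'$ to be the identity on $B'$, zero on decomposable elements, and zero in all degrees other than $0$ and $k+r-1$. On $U^{k+r-1}$, define it by
\begin{equation}\label{eq:psi}
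 m\,\psi(u)=\varepsilon(mu)\,\omega\qquad(m\in\Lambda^nV).
\end{equation}
All boundaries of $C$ are decomposable, so $\psi$ is a retraction of algebras. Its kernel $I$ is the ideal generated by $V$ and the elements $u-\psi(u)$, for $u\in U$. Let $p:X\to Y$ realize $\psi$.

\begin{proposition}\label{prop:manifold}
One has $\msecat(p)=n$ and $\secat(p)=n+1$.
\end{proposition}
\begin{proof}
Define a linear form $\int$ on $C^{2k}=R^{2k}\oplus\Q\omega$ by $\int|_{R^{2k}}=\varepsilon$ and $\int\omega=1$. It vanishes on boundaries. We claim that it vanishes on $I^{n+1}$.

Consider a product of degree $2k$, consisting of $n+1$ of the listed generators of $I$ and a homogeneous element $c\in C$. Two factors of the form $u-\psi(u)$ would give degree at least $2k+(n-1)r>2k$. If there is exactly one, then $|c|\le r-1$, so $c$ is a scalar. The product is then of the form $m(u-\psi(u))$, which $\int$ annihilates by \eqref{eq:psi}. If there is none, then $|c|=k-1$, and the product lies in $\Lambda V$. It is a cocycle of $R$, which $\varepsilon$ annihilates. This proves the claim.

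By Poincaré duality, $c\mapsto\int(c\,\cdot\,)$ is a quasi-isomorphism of $C$-modules from $C$ to its shifted dual. It factors through $C/I^{n+1}$. Lemma~\ref{lem:criteria}(i) gives $\msecat(p)\le n$.

Next let $L=\Lambda(V\oplus U^{\le k+r-1})\subset R$. The differentials of its generators involve only $V$ and $U^k$, on which $\psi$ vanishes. Thus $j(w)=w-\psi(w)$, for generators $w$, defines a morphism $j:L\to\Q\oplus I$. By \eqref{eq:epsilon} and \eqref{eq:psi},
\[
 \textstyle j\bigl(ts+\sum m_iu_i\bigr)=\bigl(ts+\sum m_iu_i\bigr)+\omega .
\]
The first term on the right is exact in $R$. Since $H^k=0$, Lemma~\ref{lem:criteria}(ii) gives $\secat(p)>n$.

Finally, $V\subset\ker H^*(p)$ and $\Lambda^nV\ne0$, while $Y$ is formal and $(H^+)^{n+2}=0$. The bounds \eqref{eq:bounds} give the exact values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Necessity is Proposition~\ref{prop:necessary}, and sufficiency is Proposition~\ref{prop:manifold}. The algebra $B'$ models a finite wedge of spheres. A simply connected rational homotopy type with Poincaré duality in even dimension at least six and zero middle cohomology contains a simply connected closed smooth manifold. This is the Sullivan--Barge theorem with all Pontryagin classes zero \cite[Theorem~13.2]{Sullivan}, \cite{Barge}, and it applies to $H$. The last assertion of the theorem is Proposition~\ref{prop:nine}.
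\end{proof}

\section{Realization of Diophantine equations}\label{sec:diophantine}
Fix $n\ge2$ and put $m=2n+2$.

\subsection{Ganea fibrations}
Let $G_n(p)\to Y$ be the fibrewise join of $n+1$ copies of the fibration associated with $p$. It is natural in $p$. When $X$ is a point it is the Ganea fibration $G_n(Y)\to Y$, with fibre $(\Omega Y)^{*(n+1)}\simeq\Sigma^n(\Omega Y)^{\wedge(n+1)}$; see \cite{CLOT}. We use the same notation for a homotopy class and its images under the natural maps, such as $G_n(Y)\to G_n(p)$.

The equivalence $G_1(Y)\simeq\Sigma\Omega Y$ gives each $\mu\in\pi_*(Y)$ a natural lift $\widehat\mu\in\pi_*(G_n(Y))$, additive in $\mu$. Hence the homotopy groups of the fibre of $G_n(p)\to Y$ inject into those of $G_n(p)$. Moreover,
\begin{equation}\label{eq:hat}
 [\widehat\mu,\widehat\nu]=\widehat{[\mu,\nu]}.
\end{equation}
Indeed, in $G_1(Y)$ the difference comes from the fibre $\Omega Y*\Omega Y$. The inclusion of that fibre in $(\Omega Y)^{*(n+1)}$ is nullhomotopic for $n\ge2$.

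\begin{lemma}\label{lem:hurewicz}
Let $E\to Y$ be a fibration over a simply connected finite complex, with simply connected fibre $\Phi$ of finite type. Suppose $Y$ is obtained by attaching cells of dimension at least three to a connected complex $Y'$, and let a section over $Y'$ be given. If its obstruction on each cell has zero Hurewicz image in $H_*(\Phi;\Q)$, then $\Apl(Y)\to\Apl(E)$ has a left inverse in $\mathcal D(\Apl(Y))$.
\end{lemma}
\begin{proof}
Let $P$ be a relative Sullivan model of $\Apl(E)$ over $\Apl(Y)$. The section gives a map $P\to\Apl(Y')$. For an attached disc $e$, the module $P_e=\Apl(e)\otimes_{\Apl(Y)}P$ models the pullback of $E$ to $e$. It is homotopy equivalent to the free module $\Apl(e)\otimes H^*(\Phi;\Q)$.

By hypothesis, $P_e\to\Apl(\partial e)$ is zero on cohomology in positive degrees. It therefore lifts to $\Apl(e)$ up to homotopy. It lifts strictly because restriction to $\partial e$ is surjective. These lifts define a module map
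\[
 P\longrightarrow\Apl(Y')\times_{\prod\Apl(\partial e)}\textstyle\prod\Apl(e)
\]
preserving the class of $1$. The natural map from $\Apl(Y)$ to the target is a quasi-isomorphism by Mayer--Vietoris.
\end{proof}

\subsection{A homotopy class and its detector}
Let $Z=(\CP^\infty)^3$, with cohomology generators $x,y,z$ and dual classes $\alpha,\beta,\gamma\in\pi_2$. Let $T'$ be its $2n$-skeleton, and let $T\subset T'$ be the $2n$-skeleton of the first two factors. The inclusion $T'\to Z$ is modelled by the projection of $\Q[x,y,z]$ onto its quotient by $(x,y,z)^{n+1}$. The torus bundle $E'\to T'$ with Chern classes $x,y$ therefore has model
\[
 \Q[x,y,z]/(x,y,z)^{n+1}\otimes\Lambda(\bar x,\bar y),\qquad d\bar x=x,\quad d\bar y=y.
\]
The class $v=[x^n\bar x\bar y]\in H^m(E';\Q)$ satisfies
\begin{equation}\label{eq:v}
 v^2=0,\qquad vz=0.
\end{equation}
We also regard $v$ as a linear form on $\pi_m(T'_\Q)=\pi_m(E'_\Q)$.

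We have $\cat G_n(Z)\le n$. By the Félix--Halperin theorem, which is Theorem~\ref{thm:CV} for $X$ a point, $G_n(Z)\to Z_\Q$ factors up to homotopy through a map $h:G_n(Z)\to T'_\Q$. Rescale $v$ so that $vh_*$ is integer valued on the finitely generated group $\pi_m(G_n(Z))$.

The map $T'_\Q\to Z_\Q$ is $(2n+1)$-connected. Thus a map from a complex of dimension at most $2n$ to $T'_\Q$ is determined up to homotopy by its composite with this map. Since $T\to Z$ lifts to $G_n(Z)$, it follows that $v$ is integer valued on $\pi_m(T)$.

The fibre of $G_n(T)\to T$ is $2n$-connected, so this fibration has a section $\sigma$. Necessarily $\sigma_*\alpha=\widehat\alpha$ and $\sigma_*\beta=\widehat\beta$.

\begin{lemma}\label{lem:lambda}
There is $\lambda\in\pi_m(T)$ with $v(\lambda)>0$ whose Berstein--Hilton invariant \cite{BH}
\[
 \theta=\sigma_*\lambda-\widehat\lambda\in\pi_m(G_n(T))
\]
satisfies $[\theta,\widehat\alpha]=[\theta,\widehat\beta]=0$ and comes from the fibre of $G_n(S^2_\alpha\vee S^2_\beta)\to S^2_\alpha\vee S^2_\beta$.
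\end{lemma}
\begin{proof}
The restriction $E$ of $E'$ to $T$ is the homotopy fibre of $T\to(\CP^\infty)^2$. It is $2n$-connected and has dimension $m$. The class $v$ is nonzero on $E$, since no boundary in its model involves $\bar x\bar y$. The rational Hurewicz map of $E$ is bijective through degree $4n\ge m+1$. Hence $v$ is nonzero on $\pi_m(T)$, and $\pi_{m+1}(T)$ is finite. Passing to a multiple, choose $\lambda$ with $v(\lambda)>0$ and $[\lambda,\alpha]=[\lambda,\beta]=0$. By \eqref{eq:hat},
\[
 [\theta,\widehat\alpha]=\sigma_*[\lambda,\alpha]-\widehat{[\lambda,\alpha]}=0,
\]
and likewise for $\beta$.

The product of the adjoints of $\alpha$ and $\beta$ is a map $S^1\times S^1\to\Omega(S^2_\alpha\vee S^2_\beta)$. Its composite with the map to $\Omega T$ is $(2n-1)$-connected. The induced map $(S^1\times S^1)^{*(n+1)}\to(\Omega T)^{*(n+1)}$ is therefore $(4n-1)$-connected. It is onto on $\pi_m$, because $m\le4n-1$. Since $\theta$ comes from $(\Omega T)^{*(n+1)}$, the last assertion follows.
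\end{proof}

Fix such a class $\lambda$, and let $d$ be the positive integer $v(\lambda)$.

\subsection{The complexes}
For each unknown $t$ of $\mathcal S$, adjoin an unknown $t'$ and the equation $t'=t^d$. Introduce further unknowns for monomials until all equations have degree at most two. Homogenizing with a variable $\xi_0$ gives integral quadratic forms
\[
 q_j(\xi_0,\ldots,\xi_s)=\sum_{i\le i'}a^j_{ii'}\xi_i\xi_{i'}.
\]
A solution of $\mathcal S$ in $\kk$ gives a common zero in $\kk^{s+1}$ with $\xi_0=1$. Conversely, a common zero in $\kk^{s+1}$ with $\xi_0=d$ gives a solution of $\mathcal S$ in $\kk$. Indeed, it gives a rational solution in which each $t$ and $t^d$ lie in $d^{-1}\kk$. If a prime $\ell$ not invertible in $\kk$ divided the denominator of $t$, then $\ell^d$ would divide $d$.

Put $Y'=T\vee S^2_\gamma\vee S^m_0\vee\cdots\vee S^m_s$, and let $c_i$ be the class of $S^m_i$. Form $Y$ by attaching cells along
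\begin{equation}\label{eq:cells}
 [c_i,\alpha],\qquad[c_i,\beta],\qquad[c_0-\lambda,\gamma],\qquad
 q_j(c)=\sum_{i\le i'}a^j_{ii'}[c_i,c_{i'}],
\end{equation}
for all $i$ and $j$. The first two families form the products $S^m_i\times(S^2_\alpha\vee S^2_\beta)$.

Let $X$ consist of the spheres $S^m_i$ and the last family of cells, and let $p$ be its inclusion. Collapsing $T\vee S^2_\gamma$ annihilates the first three families of attaching maps, so $X$ is a retract of $Y$. The dimension of $Y$ is at most $2m=4n+4$. The data $T,\lambda,d$ depend only on $n$, and sums of Whitehead products have effectively constructible simplicial representatives \cite{CKMVW}. Hence the construction is effective.

We have $p^*x=0$ and $x^n\ne0$, while $\cat(Y_\kk)\le\cat(Y'_\kk)+1\le n+1$. By \eqref{eq:bounds},
\begin{equation}\label{eq:range}
 n\le\msecat(p)\le\secat(p_\kk)\le n+1.
\end{equation}

\begin{proposition}\label{prop:upper}
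One has $\msecat(p)\le n$. If $\mathcal S$ has a solution in $\kk$, then $\secat(p_\kk)\le n$.
\end{proposition}
\begin{proof}
For the inclusion $S^m_i\to S^m_i\times(S^2_\alpha\vee S^2_\beta)$, the space $G_n$ is equivalent to $S^m_i\times G_n(S^2_\alpha\vee S^2_\beta)$. This product maps to $G_n(p)$. Its first factor carries $\widehat c_i$, and its second carries $\theta$ by Lemma~\ref{lem:lambda}. Therefore
\begin{equation}\label{eq:commute}
 [\widehat c_i,\theta]=0\quad\text{in }\pi_*(G_n(p)).
\end{equation}

The space $G_n(p_\kk)$ is $\kk$-local, since its base and its fibre are. Let $\xi\in\kk^{s+1}$ have $\xi_0=1$. Lift $Y'\to Y_\kk$ to $G_n(p_\kk)$ by using $\sigma$ on $T$, $\widehat\gamma$ on $S^2_\gamma$, and $\widehat c_i+\xi_i\theta$ on $S^m_i$. The classes \eqref{eq:cells} vanish in $Y$. By \eqref{eq:hat}, \eqref{eq:commute} and Lemma~\ref{lem:lambda}, their images under this lift are
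\begin{gather*}
 [\widehat c_i+\xi_i\theta,\widehat\alpha]=0,\qquad
 [\widehat c_i+\xi_i\theta,\widehat\beta]=0,\qquad
 [(\widehat c_0+\theta)-(\widehat\lambda+\theta),\widehat\gamma]=0,\\
 \sum_{i\le i'}a^j_{ii'}[\widehat c_i+\xi_i\theta,\widehat c_{i'}+\xi_{i'}\theta]=q_j(\xi)\,[\theta,\theta].
\end{gather*}
These are the obstructions to extending the lift, because the homotopy groups of the fibre inject into those of the total space. If $\xi$ is a common zero of the $q_j$, the lift extends over $Y$. Localization then gives a homotopy section over $Y_\kk$.

For the module assertion, take $\kk=\Z$ and any $\xi$ with $\xi_0=1$. Since $\theta$ comes from the fibre, every obstruction is a multiple of a Whitehead product in the fibre. Its Hurewicz image is zero. Lemma~\ref{lem:hurewicz} splits $\Apl(Y)\to\Apl(G_n(p))$ in the derived category, which is the definition of $\msecat(p)\le n$.
\end{proof}

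\begin{proposition}\label{prop:lower}
If $\secat(p_\kk)\le n$, then $\mathcal S$ has a solution in $\kk$.
\end{proposition}
\begin{proof}
The inclusion $T\vee S^2_\gamma\to Z$ extends to $Y$, and the extension is nullhomotopic on $X$. A section of $G_n(p_\kk)$ therefore gives a lift $Y\to G_n(Z_\kk)\simeq G_n(Z)_\kk$. Compose it with the localization of $h$ to obtain $g:Y\to T'_\Q$. By the normalization of $v$,
\[
 \xi_i=v(g_*c_i)\in\kk.
\]
The restriction of $g$ to $T\vee S^2_\gamma$ is homotopic to the inclusion.

Since $[c_0-\lambda,\gamma]=0$ in $Y$, there is a map $S^m\times S^2\to Y$ with axes $c_0-\lambda$ and $\gamma$. Its composite with $g$ annihilates $x$ and $y$, so it lifts to $E'_\Q$. The class $vz$ takes the value $\xi_0-d$ on the lifted fundamental class. By \eqref{eq:v}, $\xi_0=d$.

The map $g|_X$ also lifts to $E'_\Q$. The pullback of $v$ takes the value $\xi_i$ on $S^m_i$. Since $m$ is even, its square takes the value $\pm2q_j(\xi)$ on the cell attached along $q_j(c)$. By \eqref{eq:v}, all $q_j(\xi)$ vanish. As observed above, a common zero with $\xi_0=d$ gives a solution of $\mathcal S$ in $\kk$.
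\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal} and Corollary~\ref{cor:undecidable}]
Combine \eqref{eq:range} with Propositions~\ref{prop:upper} and~\ref{prop:lower}. The corollary follows from the cases $\kk=\Z$ and $\kk=\Q$.
\end{proof}

\section{Elliptic fibres}\label{sec:elliptic}
Let $A=B\otimes\Lambda W$ be a split model with $W$ finite dimensional, and suppose that $\rho_n$ has a left inverse in $\mathcal D(A)$. We shall enlarge $A$, without changing its cohomology, until $K^{n+1}$ lies in an acyclic ideal.

Choose a basis of $W$ consisting of even elements $x_1,\ldots,x_a$ and odd elements $y_1,\ldots,y_b$, and put $\delta=b-a$. Applying $\Q\otimes_B-$ to the retraction shows that
\begin{equation}\label{eq:fibre}
 H(\Lambda W,\overline D)\longrightarrow H(\Lambda W/\Lambda^{>n}W)\quad\text{is injective.}
\end{equation}
If $a=0$, the nonzero class $[y_1\cdots y_b]$ forces $b\le n$. Then $K^{n+1}=0$ and $\rho_n$ is the identity. From now on assume $a\ge1$.

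By \eqref{eq:fibre}, $H(\Lambda W,\overline D)$ is finite dimensional. Let $f_j\in\Q[x_1,\ldots,x_a]$ be the reduction of $Dy_j$ modulo the ideal $\mathfrak n=(B^+,y_1,\ldots,y_b)$. Halperin's criterion \cite[Proposition~32.4]{FHT} shows that $\Q[x_1,\ldots,x_a]/(f_1,\ldots,f_b)$ is finite dimensional. Consequently $\delta\ge0$, and there are $w_i\in A$ and $N_i\ge1$ with
\begin{equation}\label{eq:power}
 Dw_i\equiv x_i^{N_i}\pmod{\mathfrak n}.
\end{equation}

\subsection{An acyclic algebra containing $A$}
For $I\subset\{1,\ldots,a\}$, define a $\Z$-graded algebra $A_I$ by
\[
 A_I^q=\prod_{l\ge0}B^l\otimes\bigl(\Lambda W[x_i^{-1}:i\in I]\bigr)^{q-l},
 \qquad D(x_i^{-1})=-x_i^{-2}Dx_i .
\]
Thus $A_\emptyset=A$. If $i\in I$, then \eqref{eq:power} gives $Dw_i=x_i^{N_i}(1+\nu)$ with $\nu\in\mathfrak nA_I$. The $B$-degrees of the powers of $\nu$ tend to infinity, so $Dw_i$ is invertible. Hence $1=D(w_i/Dw_i)$, and $A_I$ is acyclic for $I\ne\emptyset$.

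Give length $1$ to the elements of $W$, length $-1$ to each $x_i^{-1}$, and length $0$ to $B$. Let $F^jA_I$ consist of the elements all of whose monomials have length at least $j$. This filtration is multiplicative, and $D$ preserves it because $DW\subset K$. Sorting monomials by their sets of negative exponents shows that the Čech sequence
\begin{equation}\label{eq:cech}
 0\to A\to\bigoplus_{|I|=1}A_I\to\cdots\to A_{\{1,\ldots,a\}}\to\Gamma\to0
\end{equation}
is exact, and remains exact after applying $F^j$. The quotient complex $\Gamma$ is described by the monomials in which every $x_i$ has negative exponent. In particular,
\begin{equation}\label{eq:top}
 F^{\delta+1}\Gamma=0.
\end{equation}

We use the Thom--Sullivan form of the Čech complex; compare \cite{Navarro}. Let $\Omega(\Delta^I)$ be the algebra of polynomial forms on the simplex with vertex set $I$. Let $\Oc$ be the algebra of families
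\[
 \omega_I\in\Omega(\Delta^I)\otimes A_I\qquad(I\ne\emptyset)
\]
such that, for $\emptyset\ne J\subset I$, the restriction of $\omega_I$ to $\Delta^J$ is the image of $\omega_J$. It is graded commutative, inherits the filtration $F$, and contains $A$ as the constant families.

Integration over the simplices is a quasi-isomorphism from $\Oc$ to the total Čech complex of the $A_I$, $I\ne\emptyset$. Indeed, the finite filtration by $|I|$ has quotients $\Omega(\Delta^I,\partial\Delta^I)\otimes A_I$, on which this is the Poincaré lemma. The same holds for each $F^j$. Hence $\Oc$ is acyclic, and \eqref{eq:cech} gives compatible quasi-isomorphisms of degree $1-a$,
\begin{equation}\label{eq:quotient}
 \Oc/A\xrightarrow{\simeq}\Gamma,\qquad F^j\Oc/F^jA\xrightarrow{\simeq}F^j\Gamma\quad(j\in\Z).
\end{equation}

\subsection{Residues and the algebra retraction}
The module retraction bounds the length of a primitive of $1$.

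\begin{lemma}\label{lem:primitive}
There is $e\in F^{\delta-n}\Oc$ of degree $-1$ with $De=1$.
\end{lemma}
\begin{proof}
Let $\Res:\Gamma\to B$ take the coefficient of $y_1\cdots y_b/(x_1\cdots x_a)$. It is a cochain map. To see this, write $D=d_B+\sum_w(Dw)\partial_w$, where $w$ runs through the basis of $W$. The residue of a partial derivative is zero. Hence
\[
 \Res\bigl((Dw)\,\partial_wf\bigr)=\pm\Res\bigl((\partial_wDw)f\bigr)=0,
\]
because $\partial_wDw\in A^1=0$.

The map $f\mapsto\Res(f\,\cdot\,)$ identifies $\Gamma$, up to a shift, with the complex $\Hom_B(A,B)$. Indeed, each monomial of length $l$ in $\Lambda W$ is dual, up to sign, to exactly one monomial of $\Gamma$, and that monomial has length $\delta-l$. Under this identification, $F^{\delta-n}\Gamma$ corresponds to $\Hom_B(A/K^{n+1},B)$.

The map $\rho_n$ has a left inverse in $\mathcal D(B)$, and its source and target are semifree over $B$. Therefore $H(F^{\delta-n}\Gamma)\to H(\Gamma)$ is surjective.

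Choose $e_0\in\Oc^{-1}$ with $De_0=1$. It is a cocycle modulo $A$. By \eqref{eq:quotient}, it is cohomologous modulo $A$ to an element $e\in F^{\delta-n}\Oc$. Since $A^{-1}=0$, the difference $e-e_0$ is exact, and $De=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
We may assume that $n=\msecat(p)$ is finite and that $a\ge1$. Put
\[
 A'=A+F^{\delta+1}\Oc,\qquad J=K^{n+1}A'+eK^{n+1}A'.
\]
Since $\delta\ge0$, $A'$ is a subalgebra of $\Oc$. The inclusion $A\to A'$ is a quasi-isomorphism by \eqref{eq:top} and \eqref{eq:quotient}. Lemma~\ref{lem:primitive} gives $eK^{n+1}\subset F^{\delta+1}\Oc$, so $J$ is an ideal of $A'$. It is a differential ideal because $De=1$. Since $e^2=0$, multiplication by $e$ preserves $J$ and is a contracting homotopy of it. Thus the composite
\[
 A\xrightarrow{\ \rho_n\ }A/K^{n+1}\longrightarrow A'/J
\]
is a quasi-isomorphism of algebras.

The last algebra may have negative degrees, which does not affect the lifting argument. Extend $A\to A'/J$ to a surjective quasi-isomorphism $A\otimes\Lambda(Q\oplus dQ)\to A'/J$, with $Q$ a $\Z$-graded vector space. Lift a relative Sullivan model of $\rho_n$ through it, one generator at a time, and then send $Q$ and $dQ$ to zero. The result is an algebra retraction onto $A$. Theorem~\ref{thm:CV} gives $\secat(p_\Q)\le n$.
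\end{proof}

\appendix
\section{A nine-cell target}\label{app:nine}
For $r=2$, a smaller algebra allows the source to be a single sphere.

\begin{proposition}\label{prop:nine}
For $n\ge2$ there are a formal simply connected complex $Y$ of dimension $4n+2$ with $4n+1$ cells, and a retractive map $p:S^{2n+2}_\Q\to Y_\Q$, with $\msecat(p)=n$ and $\secat(p)=n+1$.
\end{proposition}
\begin{proof}
Let $|x|=|y|=2$, $|t|=|s|=2n+1$ and $|u|=|v|=|b|=2n+2$. Define a $\Q[x]$-module $C=C_0\oplus C_1$, with components of weights zero and one, by
\[
 C_0=\Q[x]\{1,t\}\oplus(\Q[x]/x^n)\,v,\qquad
 C_1=\Q[x]\{y,yt,s,u\}\oplus(\Q[x]/x^{n+1})\,b .
\]
Up to graded commutativity, the nonzero products of module generators other than $1$, and their nonzero differentials, are
\begin{gather*}
 y\cdot t=yt,\qquad yv=xb,\qquad ts=x^n(b-u),\\
 Dt=x^{n+1},\qquad Ds=x^ny,\qquad D(yt)=x^{n+1}y,\qquad Du=yt-xs.
\end{gather*}
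All triple products of these generators vanish, so $C$ is associative. The two cases of the Leibniz rule which are not immediate are
\[
 (Dt)s-tDs=-x^nDu,\qquad (Dt)u-tDu=x^{n+1}b=0.
\]
A basis of $H(C)$ consists of $x^i,x^ib$ for $0\le i\le n$ and $x^iy,x^iv$ for $0\le i<n$. It satisfies Poincaré duality, with fundamental class $x^nb=x^{n-1}yv$.

Let $C'\subset C$ be the subalgebra spanned by all monomial basis elements except $v$ itself. Sending $t,s$ to zero and $u$ to $b$ defines a quasi-isomorphism $C'\to H(C')$. Thus $C'$ is formal, with total Betti number $4n+1$. It is realized by a complex $Y$ with one cell for each cohomology basis element \cite[Section~9]{FHT}.

Let $\psi:C'\to\Q\oplus\Q b$ annihilate all basis elements other than $1$ and $b$, and let $p$ realize it. Its kernel $I$ is the ideal of $C$ generated by $x,y,t,s,u$. We have $ts+x^nu=x^nb$ and $H^{2n+1}(C')=0$. Lemma~\ref{lem:criteria}(ii), with $L=\Lambda(x,y,t,s,u)$, gives $\secat(p)>n$.

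In degree $4n+2$, both $I^{n+1}$ and the boundaries lie in the span of $x^{2n+1}$, $x^{2n}y$ and $x^nu$. The coefficient of $x^nb$ vanishes on this span. As in Proposition~\ref{prop:manifold}, it gives a weight-preserving left inverse of $C\to C/I^{n+1}$ in $\mathcal D(C)$.

Construct a semifree resolution $P\to C'/I^{n+1}$ by adjoining to $C'$ cells which are homogeneous in weight, in order of increasing degree. The left inverse gives a weight-preserving $C'$-module map $\eta:P\to C$ with $\eta(1)=1$. We show that its image lies in $C'$.

The weight-zero part of $I^{n+1}$ is $x^{n+1}\Q[x]\oplus x^nt\,\Q[x]$. The first weight-zero cell $e$ therefore has degree $2n+1$ and differential $x^{n+1}$. After it is adjoined, the weight-zero kernel in degree $2n+3$ is spanned by $xe$, which is not closed. Hence no weight-zero cell of degree $2n+2$ is needed. The component of $P$ with the degree and weight of $v$ is thus $\Q x^{n+1}\subset C'$, on which $\eta$ is the identity. It follows that $\eta(P)\subset C'$.

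Lemma~\ref{lem:criteria}(i) now gives $\msecat(p)\le n$. Since $[x^n]\ne0$ and $H(C')$ has cup length $n+1$, the exact values follow from \eqref{eq:bounds}.
\end{proof}

For $n=2$, the nine cells have dimensions $0,2,2,4,4,6,8,8,10$.

\end{document}
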